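# The exact onset of chaos in a piecewise linear Lorenz system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The piecewise linear Lorenz system of Festa, Mazzino and Vincenzi is proved to be chaotic, and the onset of its chaos is located exactly. For every friction and memory rate, almost every solution comes to rest when the memory strength is below an explicit threshold. Throughout an interval above that threshold, almost every solution is equidistributed on a single chaotic attractor. The limit law of the exit times and the growth of the entropy at threshold are found in closed form. An attractor of the same kind exists at the parameter values studied by those authors. The proofs use the exact two-dimensional first-exit map and need no computer.

---

The Lorenz model [1] is the standard example of a chaotic three-dimensional flow. To bring its mechanism within reach of analysis, Festa, Mazzino and Vincenzi [2,3] introduced the piecewise linear version

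$$\dot x=\sigma(y-x),\quad \dot y=x-y+(r-1)(1-z)\,\mathrm{sgn}\,x,\quad \dot z=-bz+\tfrac b2(x+y)\,\mathrm{sgn}\,x. \tag{1}$$

For $r>1$ and $b<2\sigma$, an affine change of variables and a rescaling of time turn (1) into the motion of a damped particle with memory $w$ in a double well:

$$\ddot x+\eta\dot x+(|x|-1+\alpha w)\,\mathrm{sgn}\,x=0,\qquad \dot w=\beta(|x|-1-w). \tag{2}$$

We allow all $\alpha,\beta,\eta>0$. In Refs. [2,3] chaos was attributed to the discontinuities of the time needed to leave a well. The evidence was the graph of a one-dimensional map at $(\alpha,\beta,\eta)=(6.50,0.19,0.78)$, obtained by treating the contraction as instantaneous.

Rigorous results exist for related systems. Tucker [4] established the Lorenz attractor with a computer, and Ovsyannikov and Turaev [5] did so analytically in an extended model. Belykh, Barabash and Belykh [6] designed a piecewise linear flow whose return map has an exact one-dimensional factor. The square-root singularity that we shall meet is Nordmark's [7], and invariant measures have been constructed for his limit and normal form maps [8]. To our knowledge, no proof of chaos in (2) has been given. We give one here, and also determine where chaos begins and what its statistics are.

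For $x\ne0$ the characteristic polynomial of (2) is $\lambda^3+(\beta+\eta)\lambda^2+(1+\beta\eta)\lambda+\beta(1+\alpha)$. As noted in Ref. [3], the fixed points $x=\pm1$ lose linear stability at

$$\alpha_c=\eta(1+\beta\eta+\beta^2)/\beta. \tag{3}$$

For $\alpha>\alpha_c$ the roots are $-\lambda_0$ and $\lambda_r\pm i\lambda_i$, with $\lambda_r,\lambda_i>0$ and $\lambda_0=\beta+\eta+2\lambda_r$. We set

$$a=\frac{\lambda_r}{\lambda_i},\qquad c=\frac{\lambda_0}{\lambda_i},\qquad k=\frac{2\lambda_i(\lambda_0-\beta)}{(\lambda_0+\lambda_r)^2+\lambda_i^2}. \tag{4}$$

As $\alpha\downarrow\alpha_c$, both $c$ and $k$ have positive limits, while $a\sim\beta(\alpha-\alpha_c)/[2\omega(\omega^2+(\beta+\eta)^2)]$, where $\omega^2=1+\beta\eta$.

A solution is *regular* if it exists for all $t\ge0$ and never meets the line $x=\dot x=0$. Its *exit times* $\tau_n$ are the intervals between consecutive zeros of $x$. We call (2) *chaotic in an open set $U$* if there is an invariant probability measure $\nu$, with compact support $\mathcal A$, such that the following hold.

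- Lebesgue-almost every solution starting in $U$ has $\omega$-limit set $\mathcal A$, and its time averages converge to $\nu$.
- These solutions enter a trapping region of the plane $x=0$. There the return map has an invariant cone field, whose vectors it stretches by more than $2$ in a suitable norm.
- In the stationary regime, the numbers of oscillations between exits form a weak Bernoulli process of positive entropy, and the $\tau_n$ have exponentially decaying correlations.

**Theorem.** *Let $\beta,\eta>0$. Almost every solution of (2) is regular, and:*

*(I) If $\alpha<\alpha_c$, every regular solution converges exponentially to a fixed point.*

*(II) There is $\alpha_1>\alpha_c$ such that (2) is chaotic in all of $\mathbb R^3$ for every $\alpha\in(\alpha_c,\alpha_1)$.*

*(III) As $\alpha\downarrow\alpha_c$, the stationary sequence $\lambda_i\sqrt a\,\tau_n/(2k\sqrt\pi)$ converges in law to independent variables with density $2\theta$ on $0\le\theta\le1$. The entropy of $\nu$ per unit time is asymptotic to*
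$$\frac{3\lambda_i}{8k}\sqrt{\frac a\pi}\,\log\frac1a .$$

*(IV) The system is chaotic in an open set containing both fixed points whenever*
$$0.0580\le a\le0.0581,\quad 0.9703\le c\le0.9705,\quad 0.7804\le k\le0.7807. \tag{5}$$
*This covers a neighborhood of $(\alpha,\beta,\eta)=(6.50,0.19,0.78)$.*

We first derive an energy balance, which gives (I). We then write the first-exit problem exactly and prove a criterion for chaos. The criterion is checked near threshold and, finally, in the range (5).

As in Ref. [2], put $\xi=|x|-1$. The motion is linear for $\xi>-1$. A zero of $x$ becomes a collision with the wall $\xi=-1$, at which $\dot\xi$ changes from $-v$ to $v$.

Solutions grow at most exponentially. Those reaching $x=\dot x=0$ after finitely many collisions start on countably many surfaces. Any other irregular solution has collisions accumulating at a finite time, with speeds tending to zero. The flux through a bounded part of the wall at speeds below $\delta$ is $O(\delta^2)$, and volume contracts at the constant rate $\beta+\eta$. These solutions therefore also form a null set.

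To obtain the energy balance, define

$$y_1=\dot\xi+(\beta+\eta)\xi,\quad y_2=\beta\dot\xi-\xi-\alpha_cw,\quad y_3=\eta\dot\xi-\beta\eta\xi+\alpha_cw,$$

$$E=\frac{\omega^2y_1^2+y_2^2+(\beta/\eta)y_3^2}{2(1+\beta^2+2\beta\eta)},\qquad \chi=\frac{\eta\omega^2}{1+\beta^2+2\beta\eta}\in(0,\eta).$$

The form $E$ is positive definite, and $\partial E/\partial\dot\xi=\dot\xi+\chi\xi$. At $\alpha=\alpha_c$ the free motion is $\dot y_1=y_2$, $\dot y_2=-\omega^2y_1$, $\dot y_3=-(\beta+\eta)y_3$. Hence, for any $\alpha$ and with a constant $c_E>0$,

$$\dot E=-c_Ey_3^2-(\alpha-\alpha_c)w(\dot\xi+\chi\xi),\qquad \dot y_3=-(\beta+\eta)y_3-\eta(\alpha-\alpha_c)w. \tag{6}$$

A collision lowers $E$ by $2\chi v$ and raises $y_3$ by $2\eta v$.

The nonnegative form $E_0=\frac12\dot\xi^2+\chi\xi\dot\xi+\frac12(1+\chi\eta)\xi^2$ also drops by $2\chi v$ at a collision. Between collisions,

$$\dot E_0=-(\eta-\chi)\dot\xi^2-\chi\xi^2-\alpha w(\dot\xi+\chi\xi).$$

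For $\alpha<\alpha_c$, consider the positive definite form $\alpha E+(\alpha_c-\alpha)E_0$. The terms in $w(\dot\xi+\chi\xi)$ cancel in its derivative, which is negative definite. This proves (I).

We now take $\alpha>\alpha_c$ and turn to the first-exit problem. With time in units of $1/\lambda_i$, the free motion is

$$\xi=s-\operatorname{Re}Z,\qquad \dot s=-cs,\qquad \dot Z=(a+i)Z.$$

Here $s=[\ddot\xi-2a\dot\xi+(1+a^2)\xi]/d$, with $d=1+(a+c)^2$. A collision changes $\dot\xi$ by $2v$ and $\ddot\xi$ by $-2\eta v/\lambda_i$, so it replaces $s$ by $s^+=s-kv$. A state on the wall with velocity $-v$ is labeled by $p=(v,s)$, and has

$$Z=1+s+i[a+(a+c)s-v]. \tag{7}$$

For $s>-1$ define

$$\varphi=\arg Z\in(-\tfrac\pi2,\tfrac\pi2),\qquad \Lambda=\log|Z|-a\varphi,\qquad \Sigma=se^{c\varphi}.$$

Differentiation gives

$$\begin{aligned}&|Z|^2\Lambda_v=v-cs,&&|Z|^2\Lambda_s=1+a^2+sd-(2a+c)v,\\&|Z|^2\varphi_v=-(1+s),&&|Z|^2\varphi_s=c+v,\end{aligned} \tag{8}$$

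and consequently $\Lambda_v\Sigma_s-\Lambda_s\Sigma_v=ve^{c\varphi}/|Z|^2$. A superscript $+$ will mean evaluation at the outgoing state $(-v,s^+)$.

Follow the free motion from an outgoing state with $s^+>-1$. The *$j$th pass* is the time interval on which the continuous argument of $Z$ is $2\pi j+\theta$, with $|\theta|<\pi/2$. Outside the passes $\operatorname{Re}Z\le0$, so no collision is possible. If the next collision $p'=T(p)$ occurs in pass $j$, we call $j$ the *index* of $p$. With $\kappa=e^{-2\pi c}$, we then have exactly

$$\Lambda(p')=\Lambda^+(p)+2\pi aj,\qquad \Sigma(p')=\kappa^j\Sigma^+(p). \tag{9}$$

The flight lasts $2\pi j+\varphi(p')-\varphi^+(p)$.

Two observations identify the first collision. The free motion satisfies

$$\ddot\xi-2a\dot\xi+(1+a^2)(1+\xi)=1+a^2+sd.$$

If $sd>-1$, variation of constants shows that a solution with $\xi=-1$ and $\dot\xi\ge0$ stays off the wall for a time $\pi$. Thus a pass on which $sd>-1$ contains at most one wall state with $v\ge0$. Also, there is no return in pass $0$ if $s^+d>-1$.

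Second, there is no return in pass $0$ if $s^+<0\le v+cs^+$. Indeed, $\operatorname{Im}Z-a\operatorname{Re}Z$ starts at $v+cs^+$ and stays nonnegative during that pass, so $\dot\xi>0$.

Denote the right sides of (9) by $\ell$ and $\zeta$. In pass $j$,

$$1+\xi=1+\zeta e^{-c\theta}-e^{\ell+a\theta}\cos\theta. \tag{10}$$

Suppose that $|s|d<1$ on this pass. The wall is reached exactly when the *depth*

$$D_j(p)=\ell-G(\zeta),\qquad G(\zeta)=\min_\theta\left[\log(1+\zeta e^{-c\theta})-a\theta-\log\cos\theta\right], \tag{11}$$

is nonnegative. Zero depth means tangency, $v'=0$. Hence $G(\Sigma(0,s))=\Lambda(0,s)$. By (8), $G$ is smooth, with $G'=e^{-c\varphi(0,s)}/(1+s)$. When there is no return in pass $0$, the index is the least $j\ge1$ with $D_j\ge0$.

We can now formulate the criterion. Fix a rectangle $R=[0,V]\times[s_-,s_+]$ and a number $K>0$. A *curve* is a graph $s=\gamma(v)$ in $R$ over an interval, with $|\gamma'|\le K$ and $\gamma'$ Lipschitz. We require three properties of the map.

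**(A)** $T(R)\subset R$. For $p\in R$ one has $s^+>-1$, there is no return in pass $0$, and $|s|d<1$ on all later passes.

**(B)** The points of index $j$ lie in a closed rectangle $R_j\subset R$. Differences of solutions of (9) in $R_j\times R$, and solutions of its linearization there, satisfy
$$|\Delta v|\le\tfrac34|\Delta v'|+B|\Delta s|,\qquad |\Delta s'|\le0.9K|\Delta v'|+0.1|\Delta s|, \tag{12}$$
with a constant $B\le0.1/K$.

**(C)** Along curves, the $D_j$ decrease with $v$ at rates bounded away from zero. Moreover, $h(v')|dv'|\ge m\,h(v)|dv|$ for a positive Lipschitz function $h$ and a constant $m>2$.

The index then takes finitely many values and is nondecreasing along a curve. Its level sets are intervals, which we call *pieces*. On each piece $T$ is continuous, by uniqueness of the collision in a pass. A piece is *complete* if the curve also has points of smaller and of larger index. The last requirement concerns these pieces.

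**(D)** There are a compact interval $J\subset(0,V]$ and an index $j_*$ with two properties. The image of every complete piece extends over $J$. Every curve over $J$ has a complete piece of index $j_*$.

**Proposition.** *Under (A)–(D), system (2) is chaotic in every open set from which almost every solution has a collision in $R$.*

The proof combines a Lasota–Yorke inequality [9] with the coupling of measures on unstable curves [10]. Its constants are independent of the curves and measures.

By (B) and the implicit function theorem, (9) can be solved locally as $v=X(s,v')$, $s'=Y(s,v')$. The first derivatives of $X$ and $Y$ are Lipschitz functions of $(p,p')$ on the compact solution set. By (12), the image of a piece is a graph $\gamma_j$ of slope at most $K$. With $v=\psi(v')$ the inverse map,

$$\psi'=\frac{X_{v'}}{1-X_s\gamma'},\qquad \gamma_j'=Y_{v'}+Y_s\gamma'\psi'.$$

Here $|\psi'|\le5/6$ and $|\partial\gamma_j'/\partial\gamma'|<0.1$. A sufficiently large bound on the Lipschitz constant of $\gamma'$ is therefore preserved, and we impose it on all curves.

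Suppose that two curves over the same interval differ by at most $\delta_0$ in height and $\delta_1$ in slope. Where both are defined, their images of equal index differ by at most $\delta_0/9$ in height and $C\delta_0+\delta_1/10$ in slope. A suitably weighted $C^1$ distance $\delta$ is thus halved, and the two inverse maps differ by at most $C\delta$ in $C^1$.

Differentiating (9) along a curve also gives

$$\left[\Sigma_s(p')\frac{d\Lambda^+}{dv}-\kappa^j\Lambda_s(p')\frac{d\Sigma^+}{dv}\right]\psi'=\frac{v'e^{c\varphi(p')}}{|Z(p')|^2}. \tag{13}$$

We measure lengths and densities in the coordinate $u=\int_0^vh$. The inverse expansion $g=|du/du'|$ is then Lipschitz, and $u'/C\le g\le1/m$. By (D), the lengths of complete pieces are bounded below.

*Densities stay regular.* A *family* $\mu$ is a finite list of curves, each carrying a density $f\ge0$ of bounded variation, extended by zero. Let $|\mu|$ be its mass and $\|\mu\|$ the sum of the variations. Note that $|\mu|\le C\|\mu\|$. On the image of a piece the density is $(f\circ\psi)g$. Its variation is at most

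$$\frac1m\left(\operatorname{Var}_{\rm piece}f+f_{\rm left}+f_{\rm right}\right)+C\int f\circ\psi\,du'.$$

For a complete piece, the bracket is at most $2\operatorname{Var}_{\rm piece}f+C\int f$. For any other piece it is at most $2\operatorname{Var}_{\rm piece}f$, once the jumps at the ends of the curve are counted. Splitting the last integral at a small $u'=u_0$ bounds it by $u_0\sup f+(C/u_0)\int f$. Since $m>2$, we obtain

$$\|T\mu\|\le\vartheta\|\mu\|+C|\mu|,\qquad\vartheta<1. \tag{14}$$

Call $\mu$ *proper* if $|\mu|=1$ and $\|\mu\|\le L=2C/(1-\vartheta)$. Proper families stay proper. Any family of mass one becomes proper after $O(\log(2+\|\mu\|))$ steps.

*Proper families overlap.* Cut the $u$ axis into intervals of length $1/(2L)$, and replace each density of a proper family by its infimum on each interval. At least half of the mass remains.

Consider one of the resulting short curves. If it has no complete piece, it has at most two pieces. One of their images is then longer than the curve by a factor at least $m/2>1$. Geometric growth persists if at every step we discard a sufficiently small fixed neighborhood of $u'=0$, and this keeps $g$ bounded below. After a bounded number of steps there is therefore a complete piece, and then a curve over $J$.

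By (D) we can now follow the index $j_*$ as long as we like, restricting to $J$ each time. This halves the mutual distances of all such curves at each step. Hence for every $\delta>0$ there are $N$ and $c_0\in(0,1)$ such that each proper family satisfies

$$T^N\mu=c_0\mu^0+(1-c_0)\mu^1.$$

Here $\mu^1$ has mass one and uniformly bounded norm. The family $\mu^0$ is a convex combination of uniform probability measures $\mu_\gamma$ on curves over $J$. All these curves, for all $\mu$, lie within $\delta$ of each other.

*Nearby curves have nearly the same future.* Let two curves $\gamma,\tilde\gamma$ at small distance $\delta$ carry the same density $f$. Take a point farther than $C\delta$ from the ends of its piece. The implicit function theorem gives a point of the other curve, at distance $O(\delta)$, that solves (9) with the same $j$ and $v'$. For $C$ large, the monotonicity in (C) shows that this point also has index $j$. The mass mapped outside the common range of $v'$ is thus at most $C\delta\operatorname{Var}f$.

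On the common range the two image densities differ in $L^1$ by at most $C\delta\operatorname{Var}f$, because the inverse maps are $C\delta$-close in $C^1$. Keep the first image density, restricted to this range, on both image curves, and repeat. Restriction to an interval does not increase variation, so (14) applies to the retained parts.

Start this procedure from $\mu_\gamma$ and $\mu_{\tilde\gamma}$. The error made at step $i$ is a difference of two families of equal mass at most $C2^{-i}\delta$, and of norm at most $C$. Adding the same multiple of a proper family to both makes their mass exactly $C2^{-i}\delta$. After normalization they become proper in $O(i+\log(1/\delta))$ further steps.

Let $P_\mu$ be the law of the index sequence $(j_0,j_1,\dots)$ under $\mu$. Let $\Delta_n$ be the supremum of $|P_{T^n\mu}-P_{T^n\tilde\mu}|_{TV}$ over proper pairs, with $\Delta_n=2$ for $n<0$. The retained parts give equal weight to every finite index word. Summing the errors therefore yields

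$$|P_{T^n\mu_\gamma}-P_{T^n\mu_{\tilde\gamma}}|_{TV}\le C\delta\sum_{i\ge0}2^{-i}\Delta_{n-N_1-C_1i}, \tag{15}$$

where only $N_1$ depends on $\delta$. Fix $\delta$ with $4C\delta<1$. The overlap gives, for some $N_2$,

$$\Delta_{n+N}\le(1-c_0)\Delta_{n-N_2}+c_0C\delta\sum_{i\ge0}2^{-i}\Delta_{n-N_1-C_1i}.$$

The weights on the right sum to less than one and decay exponentially with the delay. Induction gives $\Delta_n\le C\varrho^n$ for some $\varrho<1$. Thus $P_{T^n\mu}$ converges to a stationary law $P$, the same for every proper $\mu$. Normalizing an arbitrary family, using (14) and taking $\varrho$ closer to one, we find

$$\big|P_{T^n\mu}-|\mu|P\big|_{TV}\le C\varrho^n\|\mu\|. \tag{16}$$

*The attractor.* Split a proper family according to its first $l$ indices. The norms of the images of the parts sum to $\|T^l\mu\|\le L$. Apply (16) to each part, replace $\mu$ by $T^N\mu$, and let $N\to\infty$. This shows that $P$ is weak Bernoulli with exponential rate. A word of length $n$ occupies an interval of length at most $Cm^{-n}$ on each curve. Its probability is thus at most $Cm^{-n}$, and the entropy of $P$ is at least $\log m$.

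For two orbits with the same indices, put $e_i=\max(|\Delta v_i|,|\Delta s_i|/K)$. By (12), $e_i\le0.9\max(e_{i-1},e_{i+1})$. The indices $j_{-n},\dots,j_n$ therefore determine the central flight up to an error $C(0.9)^n$. In particular, the exit times have exponentially decaying correlations.

The two-sided extension of $P$ thus defines a stationary sequence of flights. Tangencies have probability zero, because proper families give mass $O(\delta)$ to $\{v<\delta\}$ and to $\{|D_j|<\delta\}$. Let $\nu$ be the normalized time measure on these flights, with both signs of $x$ weighted equally.

By (16), a shift-invariant event of $P$-probability one holds almost everywhere on every curve. By Fubini's theorem it holds almost everywhere in $R$. Since $P$ is mixing, the following is such an event: the index sequence is generic for $P$ along both even and odd times, and one of its tails lies in the support of $P$. The sign of $x$ alternates at collisions, so this event implies convergence of time averages to $\nu$ and identifies the $\omega$-limit set with $\operatorname{supp}\nu$. Finally, the solutions meeting a null subset of $R$ form a null set. The Proposition is proved.

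Let us apply it near threshold. Constants are now independent of $a$, and all $o(1)$ terms, as $a\to0$, are uniform in $j$. Consider the rectangles

$$R(S)=[0,M\sqrt S]\times[-S,S],\qquad M'a\le S\le a^{1/3},$$

with $M,M'$ large and fixed. By (8), the gradients of $\Lambda$ and $\Sigma$ are $(0,1)+o(1)$, and those of $\Lambda^+$ and $\Sigma^+$ are $(-k,1)+o(1)$. Also $G'=1+o(1)$ and $D_j(0,0)=2\pi aj$. Therefore $\nabla D_j=(1-\kappa^j)(-k,1)+o(1)$, and

$$D_j=2\pi aj+(1-\kappa^j)s^++o(|s^+|+|s|), \tag{17}$$

$$D_{j+1}-D_j=2\pi a+(1+o(1))\kappa^j(1-\kappa)s^+. \tag{18}$$

If $j$ is the index, (17) gives $-Caj-o(S)\le s^+\le S$. Hence

$$-Ca-o(S)\le\zeta\le(\kappa+o(1))S.$$

Moreover $D_j\le C(a+S)$. For $j=1$ this follows from (17), and for $j>1$ from (18) and $D_{j-1}<0$. These constants do not depend on $M,M'$.

It follows that $s'\to0$ and $|Z(p')|\to1$, so $v'\to0$. The depth equals $H(p')$, where $H=\Lambda-G\circ\Sigma$. By (8), $H=H_v=0$ at $v=0$, and $H_{vv}=1+o(1)$. Thus

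$$v'^2=(2+o(1))D_j. \tag{19}$$

For $M,M'$ large we conclude that $T(R(S))\subset R(\kappa_1S)$ with a fixed $\kappa_1<1$. The rectangle $R=R(M'a)$ therefore satisfies (A) and absorbs $R(a^{1/3})$.

The mean value theorem applied to (9) shows that $\Delta s'-\Delta s^+$ and $\Delta s'-\kappa^j\Delta s^+$ are both $o(|\Delta p|+|\Delta p'|)$. Hence so are $\Delta s'$ and $\Delta s-k\Delta v$. This gives (B), with $R_j=R$, $B=2/k$ and $K\to0$ sufficiently slowly. Equation (13) becomes

$$|\psi'|=(1+o(1))\frac{v'}{k(1-\kappa^j)}\le C\sqrt a. \tag{20}$$

So (C) holds with $h=1$ and $m=1/(C\sqrt a)$.

At a point where $D_i=0$, equations (17) and (18) give

$$D_{i+1}=2\pi a\left[1-(1+o(1))\frac{i\kappa^i(1-\kappa)}{1-\kappa^i}\right]\ge2\pi a(1-\kappa-o(1)). \tag{21}$$

The index therefore increases by one at each cut. Along a complete piece the depth falls from the value (21) to zero. By (19), the image extends over $[0,v_0]$, where $v_0=\sqrt{2\pi a(1-\kappa)}$. On $J=[v_0/2,v_0]$ the index is $(1+o(1))kv/(2\pi a)$. Hence (D) holds with $j_*=\lfloor3kv_0/(8\pi a)\rfloor$.

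To finish (II) we show that $R$ attracts globally. Put $\varepsilon=\alpha-\alpha_c$, which is comparable to $a$. In the time of (2), let $t_*=2+6\pi/\omega$. Take a regular solution that does not converge to a fixed point. There must be a time $t$ with

$$E(t+t_*)\ge(1-\varepsilon)E_*,\qquad E_*=E(t).$$

By (6), on this time window $E=(1+O(\varepsilon))E_*$ and $\int y_3^2\le C\varepsilon E_*$. Choose $t_0$ and $t_1$ in its first and last unit intervals with $|y_3|\le C\sqrt{\varepsilon E_*}$.

All jumps of $y_3$ are positive. Integrating its equation therefore bounds the sum of the collision speeds in $[t_0,t_1]$ by $C\sqrt{\varepsilon E_*}$. The same bound then holds for $|y_3|$ throughout that interval. Consequently $\xi$ stays within $C\sqrt{\varepsilon E_*}$ of a sinusoid of frequency $\omega$ and amplitude at least $\sqrt{E_*}/C$. Since $\xi\ge-1$, this forces $E_*\le C$.

On $[t_0,t_1]$, then, both $s$ and the collision speeds are $O(\sqrt a)$. Any collision there lies in $R(a^{1/3})$. If there is none, the interval contains a whole pass without collision. The next collision then has $s=O(\sqrt a)$ and, by (11), depth at most $2\pi a+O(\sqrt a)$. By (19) it too lies in $R(a^{1/3})$. The solutions converging to a fixed point end on the line $Z=0$ and form a null set. The Proposition now gives (II).

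The same estimates yield the statistics at threshold. Every piece has length at most $Ca$, and complete pieces have length at least $a/C$. The Jacobian of (9) with respect to $(v,s')$ has modulus $k(1-\kappa^j)+o(1)$ on $R\times R$. The Lipschitz bounds on $\gamma'$ and $g$ are thus uniform in $a$. Hence $g$, extended by zero outside the image of its piece, has variation $O(\sqrt a)$. In place of (14) we get

$$\|T\mu\|\le C\sqrt a\,\|\mu\|+Ca^{-1/2}|\mu|.$$

For $|\mu|=1$ and $n$ large, it follows that $\|T^n\mu\|\le Ca^{-1/2}$.

Replace the density of $T^n\mu$ on each piece by its mean. This changes the measure by $O(\sqrt a)$ in total variation. Incomplete pieces and pieces of index below $a^{-1/4}$ carry mass $O(a^{1/4})$. On every other piece, (19)–(21) show that the image density is proportional to $(1+o(1))v'$ on $[0,(1+o(1))\sqrt{4\pi a}]$.

Thus $v_{n+1}/\sqrt{4\pi a}$ has limiting density $2\theta$ and is asymptotically independent of $j_0,\dots,j_n$. By (17),

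$$\lambda_i\tau_n=2\pi j_n+O(1)=kv_n/a+o(a^{-1/2}).$$

This proves the limit law, and shows that the mean of $\lambda_i\tau_n$ is asymptotic to $\frac43k\sqrt{\pi/a}$. The entropy of $P$ is $\frac12\log(1/a)+O(1)$, since it is at least $\log m$ and there are $O(a^{-1/2})$ indices. By Abramov's formula [11], the entropy of the flow is this number divided by the mean exit time. This proves (III).

It remains to treat the parameters of Refs. [2,3]. Their characteristic polynomial $\lambda^3+0.97\lambda^2+1.1482\lambda+1.425$ changes sign between $-1.10178$ and $-1.10176$. Hence $0.06588<\lambda_r<0.06589$ and $1.13534<\lambda_i<1.13537$, which places $(a,c,k)$ in the interior of (5). Assume (5), and take

$$R=[0,1.01]\times[-0.002,0.0001],\qquad K=0.007,\qquad h(v)=\min(v+0.012,\,0.54).$$

*Bounds on $R$.* By (7) and (8),

$$e^{-c\varphi}\le2.1,\qquad|\Lambda_s|\le1.01,\qquad|\Lambda_v|\le\min(v+0.0045,\,0.531).$$

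For the last constant, the maximum of $\Lambda_v$ over real $v$ is $(a+\sqrt{1+a^2})/(2+2s)$. On the outgoing side,

$$\begin{aligned}0.998-0.7807v&\le\operatorname{Re}Z^+\le1.0001-0.7804v,\\0.0559+0.1969v&\le\operatorname{Im}Z^+\le0.0583+0.1976v,\end{aligned}$$

so $|Z^+|^2\ge0.108$. Equation (8) also gives

$$\begin{aligned}-|Z^+|^2\Lambda^+_v&=k(1+a^2)-[k^2+(1-ka-kc)^2]v+(kd-c)s\ \ge\ 0.7817-0.6486v,\\|Z^+|^2\Lambda^+_s&=1+a^2+sd-(kd-2a-c)v\ \in\ (0,\ 1.0036-0.518v].\end{aligned}$$

It follows that $|\Lambda_s^+|\le5$ and

$$-\Lambda_v^+\ge q(v)=\frac{0.7817-0.6486v}{(1.0001-0.7804v)^2+(0.0583+0.1976v)^2}.$$

The positive superlevel sets of $q$ are intervals, because its numerator is linear and its denominator convex. At $v=0,\ 0.35,\ 0.47,\ 1.01$, its values exceed $0.77,\ 1.01,\ 1.12,\ 1.12$, respectively. Checking the three intervals between these points gives

$$q\ge0.77,\qquad q-5K\ge2.005\,h\qquad\text{on }[0,1.01]. \tag{22}$$

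Next, $|Z^+|^2\varphi_v^+=1+s-kc$ and $|Z^+|^2\varphi_s^+=c-v$. These give the following upper bounds.

| Region | $e^{c\varphi^+}$ | $\lvert\Sigma^+\rvert$ | $\lvert\Sigma_v^+\rvert$ | $\lvert\Sigma_s^+\rvert$ |
|---|---|---|---|---|
| $R$ | 2.4 | 1.9 | 6.1 | 19 |
| $R\cap\{v\le0.42\}$ | 1.23 | 0.41 | 1.18 | 2.1 |

Since $\kappa<0.002251$, we have $|\zeta|<0.0043$ and $|s|<0.02$ on every pass $j\ge1$. In this range $0<G'\le1$. Also $-0.0017<G(0)<-0.00168$. By (22) and the table, $dD_j/dv<-0.7$ along curves.

At $v=0.42$ we have $\Lambda^+\le\frac12\log0.472<-0.375$, so $D_1<0$. We may thus take $R_1=R\cap\{v\le0.42\}$, and $R_j=R$ for $j\ge2$. On every $R_j$,

$$-0.000923\le\zeta\le10^{-6},\qquad|\zeta_v|\le1.18\kappa,\qquad|\zeta_s|\le2.1\kappa. \tag{23}$$

*Condition (A).* We have $s^+>-0.8$. For $v\le0.6$ one has $s^+d>-1$, and for $v\ge0.6$ one has $s^+<0<v+cs^+$. There is thus no return in pass $0$.

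In the pass containing the collision, $\ell\le0.3635$. For $j\ge2$ this follows from $D_{j-1}<0$. For $j=1$ it follows from $\Lambda^+(v,s)\le\Lambda(0,s)\le G(0)+0.000101$. The function

$$e^{0.3635+a\theta}\cos\theta+0.000923\,e^{-c\theta}$$

increases on $[-\pi/2,-0.76]$. At the right endpoint it is below $0.99762+0.00194<1$. By (10), $\varphi(p')>-0.76$. Hence $-0.002<s'<0.0001$ and

$$v'=a+(a+c)s'-(1+s')\tan\varphi(p')<1.01.$$

This proves (A). The same estimate places in $R$ the first collision of any solution starting close enough to a fixed point with $Z\ne0$.

*Conditions (B) and (C).* Write the second equation of (9) as $s'=\zeta e^{-c\varphi(p')}$. The mean value theorem and the bounds above give

$$\begin{aligned}|\Delta s'|&\le0.0057|\Delta v|+0.0101|\Delta s|+0.002|\Delta v'|,\\0.77|\Delta v|&\le0.531|\Delta v'|+1.01|\Delta s'|+5|\Delta s|.\end{aligned}$$

The same inequalities hold for the linearization. They imply

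$$|\Delta v|\le0.70|\Delta v'|+6.6|\Delta s|,\qquad|\Delta s'|\le0.006|\Delta v'|+0.05|\Delta s|,$$

which gives (B). Along an image curve, $|d\Lambda|\le h(v')|dv'|$. Along the original curve, (22) gives $|d\Lambda^+|\ge2.005\,h(v)|dv|$. By (9), condition (C) holds with $m=2.005$.

*Condition (D).* Where $D_i=0$, we have $D_{i+1}\ge2\pi a-0.0043>0.36$. The indices along a curve are therefore consecutive, and on a complete piece the depth falls from above $0.36$ to zero. For $v'\le0.9$, on the other hand,

$$H(p')\le\int_0^{0.9}h\,dv+|\Sigma(0,s')-\Sigma(v',s')|\le0.3467+0.0022<0.36.$$

Every complete piece thus has an image extending over $J=[0.1,0.9]$. At $v=0.1$ we have $\Lambda^+>-0.09$, so the index is $1$. At $v=0.9$ we have $\Lambda^+<-0.96$, so the index is at least $3$. Hence (D) holds with $j_*=2$, and the Proposition gives (IV). The Theorem is proved.

To summarize, the first-exit mechanism proposed in Ref. [2] does produce a chaotic attractor in the full three-dimensional flow. For every friction and memory rate, the system passes directly from global stability to global chaos at $\alpha_c$, with no periodic windows just above it. In this it differs from the Lorenz model, where a strange attractor is observed while the fixed points are still stable [12]. We have not made $\alpha_1$ explicit, covered the parameters between (II) and (IV), or shown that the basin in (IV) has full measure. The smooth systems of Ref. [2] are also outside the scope of these proofs.

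---

[1] E. N. Lorenz, J. Atmos. Sci. **20**, 130 (1963).

[2] R. Festa, A. Mazzino and D. Vincenzi, *At the very origin of chaos in three-dimensional dynamical systems*, arXiv:nlin/0012009.

[3] R. Festa, A. Mazzino and D. Vincenzi, Phys. Rev. E **65**, 046205 (2002); arXiv:nlin/0204017.

[4] W. Tucker, Found. Comput. Math. **2**, 53 (2002).

[5] I. I. Ovsyannikov and D. V. Turaev, Nonlinearity **30**, 115 (2017).

[6] V. N. Belykh, N. V. Barabash and I. V. Belykh, Chaos **29**, 103108 (2019); see also N. V. Barabash, D. A. Bakalina and V. N. Belykh, arXiv:2505.08770.

[7] A. B. Nordmark, J. Sound Vib. **145**, 279 (1991); Phys. Rev. E **55**, 266 (1997).

[8] D. Li, H. Chen and J. Xie, J. Phys. A **49**, 355102 (2016); D. Li, H. Chen, J. Xie and J. Zhang, J. Phys. A **50**, 385103 (2017).

[9] A. Lasota and J. A. Yorke, Trans. Amer. Math. Soc. **186**, 481 (1973).

[10] The method is due to L.-S. Young, Israel J. Math. **110**, 153 (1999), and to D. Dolgopyat; see N. Chernov and R. Markarian, *Chaotic Billiards* (AMS, 2006), Ch. 7. For the comparison of nearby curves through matched and unmatched pieces, see M. Demers and C. Liverani, Trans. Amer. Math. Soc. **360**, 4777 (2008).

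[11] L. M. Abramov, Dokl. Akad. Nauk SSSR **128**, 873 (1959).

[12] C. Sparrow, *The Lorenz Equations: Bifurcations, Chaos, and Strange Attractors* (Springer, 1982).
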